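\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The Anderson Hamiltonian and its semilinear evolution equations
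without enhanced noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the renormalized Anderson Hamiltonian on the two and three
dimensional torus from the Gaussian Poincar\'e inequality and one linear
elliptic estimate. The results of Gubinelli, Ugurcan and Zachhuber on the
associated cubic Schr\"odinger and wave equations then follow by classical
arguments.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main results of Gubinelli, Ugurcan and
Zachhuber \cite{GUZ} on the equations
\begin{align}
i\partial_tu&=Hu-|u|^2u, & u(0)&=u_0,\label{nls}\\
\partial_t^2u&=Hu-u^3, & (u,\partial_tu)(0)&=(u_0,u_1),\label{nlw}
\end{align}
on $\T^d$, $d=2,3$. The operator $H$ stands for $\Delta+\xi-\infty$, with
$\xi$ a spatial white noise. The results have two parts. First, for mollified
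noises $\xi_\eps$ and explicit constants $c_\eps$, the operators
$\Delta+\xi_\eps-c_\eps$ converge almost surely in norm resolvent sense, and the
limit obeys inequalities of Sobolev, Brezis--Gallouet and Agmon type. Second,
\eqref{nls} and \eqref{nlw} can be solved for data in the operator domain or the
form domain, and the solutions are limits of those of the regularized equations.

The operator was first defined for $d=2$ by Allez and Chouk \cite{AC}. The case
$d=3$ is due to \cite{GUZ}, by paracontrolled calculus, and to Labb\'e
\cite{Lab}, by regularity structures. Other constructions start from the
parabolic equation \cite{HsL,FMM}. The simplest one we know is that of Mouzard
and Ouhabaz \cite{MO}. Like Matsuda and van Zuijlen \cite{MvZ}, they apply the
exponential transform of \cite{HL,DW} to the quadratic form.

All these proofs begin by constructing an enhanced noise, that is, a list of
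renormalized products of distributions. For $d=3$ the list in \cite{MO} consists
of $|\nabla X|^2$, $\nabla X\cdot\nabla Y$ and $|\nabla Y|^2$, where $X$ and $Y$
are the first two terms of a perturbation series. One must then multiply
$\nabla X\cdot\nabla Y\in\CC^{-1/2-}$ by $e^{2X}\in\CC^{1/2-}$. This lies just
outside the range of the usual product theorem. In \cite{GUZ} it takes a
paralinearization, a commutator lemma and a further stochastic term.

We construct none of these products, and we treat both dimensions together. For
a large mass $M$ we estimate directly the solution of
\begin{equation}\label{ric}
(M^2-\Delta)U=\xi_\eps+|\nabla U|^2 .
\end{equation}
Let $W=U-\int U$ and $a=e^{2W}$. The derivative $w$ of $U$ with respect to the
noise, in a direction $h$, solves
\[
M^2aw-\dv(a\nabla w)=ah .
\]
No derivative of $W$ appears here, so $w$ is small as long as $W$ is small in a
H\"older norm. By stationarity $W$ has expectation zero, even after
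multiplication by a translation invariant cutoff. The Poincar\'e inequality
therefore bounds $W$ in terms of $w$. To close this loop we apply it to
$\partial_\eps W$, and we stop when the \emph{length} of the curve
$\eps\mapsto W$ reaches a small threshold. The outcome,
Proposition~\ref{prop:length}, is that the curve has finite length. This gives
the a priori bound and the almost sure convergence at once. We run the argument
on power series in the coupling constant, which solves \eqref{ric} and also
shows that at most two coefficients need renormalization.

After conjugation by $e^W$, the Hamiltonian is a uniformly elliptic operator in
divergence form plus a \emph{bounded} potential. Its properties, collected in
Theorem~\ref{thm:main}, are then classical. In Section~\ref{sec:pde} we deduce
the results on \eqref{nls} (Theorems~\ref{thm:dom} and~\ref{thm:energy}) and on
\eqref{nlw} (Theorem~\ref{thm:wave}). No result on singular SPDEs is used. The
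standard facts that we quote are listed in the Appendix. The paracontrolled
parametrization by which \cite{GUZ} defines the domain is replaced by
\eqref{domain}, and we do not pursue the remarks made there about other
nonlinearities.

Several ingredients are borrowed. Combining stationarity with a Poincar\'e
inequality is a standard method in stochastic homogenization \cite{GO}. For
singular SPDEs it was developed by Linares, Otto, Tempelmayr and Tsatsoulis
\cite{LOTT} and by Hairer and Steele \cite{HS}, who apply it inductively to the
components of the enhanced noise. Our series is the elliptic analogue of the
expansion in \cite{Hai}, a large mass serves as a small parameter already in
\cite{AC}, and the linear estimate is Meyers' perturbation argument \cite{Mey}.
Conjugation by a positive solution is the ground state transform, used for the
already constructed operator in \cite{BDM}. For \eqref{nls} we adapt arguments
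of Brezis and Gallouet \cite{BG} and of Yudovich type \cite{Vla,OO}. The latter
also gives uniqueness of energy solutions, which was left open in \cite{GUZ} and
is known through Strichartz estimates \cite{Zac,MZ}. What we believe to be new
is the argument of Sections~\ref{sec:lin}--\ref{sec:const}.

We write $\T^d=\mathbb R^d/\mathbb Z^d$, frequencies range over
$\Lambda=2\pi\mathbb Z^d$, and $\jb{k}^2=1+|k|^2$. The Sobolev spaces are
$\HH^\gamma$ and the $L^2$ norm is $\|\cdot\|$. The H\"older space $\CC^\alpha$
carries the submultiplicative norm $\|f\|_{L^\infty}+[f]_\alpha$.

\section{The Anderson Hamiltonian in two and three dimensions}

White noise is the series $\xi=\sum_k\hat\xi(k)e^{ik\cdot x}$, where the
$\hat\xi(k)$ are centered jointly Gaussian variables with
$\hat\xi(-k)=\overline{\hat\xi(k)}$ and
$\E\hat\xi(k)\hat\xi(l)=\mathbf 1_{k+l=0}$. (For $d=3$ the zero mode is removed
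in \cite{GUZ}, which only shifts the operator by $\hat\xi(0)$.) If
$\mu:\Lambda\to\mathbb R$ is even and finitely supported, we also write $\mu$ for
the corresponding Fourier multiplier, and we set
\[
c(\mu)=\sum_k\frac{\mu(k)^2}{\jb{k}^2}\quad(d=2),\qquad
c(\mu)=\sum_{k\ne0}\frac{\mu(k)^2}{|k|^2}
+2\sum_{k,l\neq0}\frac{\mu(k)^2\mu(l)^2(k\cdot l)^2|k+l|^2}
{|k|^4|l|^4\jb{k+l}^4}\quad(d=3).
\]
These are the constants subtracted in \cite{GUZ}. For $d=3$ the two sums are
$\E|\nabla X|^2$ and $\E|\nabla Y|^2$, where $X=(-\Delta)^{-1}\mu\xi$ and
$Y=(1-\Delta)^{-1}|\nabla X|^2$.

Fix an even, compactly supported Lipschitz function $m:\mathbb R^d\to\mathbb R$
with $m(0)=1$. For $\eps\in(0,1]$ let
\[
\xi_\eps=m(\eps\,\cdot)\xi,\qquad c_\eps=c(m(\eps\,\cdot)),\qquad
A_\eps=\Delta+\xi_\eps-c_\eps,\qquad\DD(A_\eps)=\HH^2 .
\]
Limiting objects carry the index $\eps=0$, or no index.

\begin{theorem}\label{thm:main}
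Let $d\in\{2,3\}$. Almost surely there are a self-adjoint operator $A$ on $L^2$
and a number $K$ such that $H_\eps:=A_\eps-K\le-1$ for all $\eps\in[0,1]$ and the
following holds, with $Q_\eps:=\sqrt{-H_\eps}$ and with random implicit
constants that do not depend on $\eps$.
\begin{enumerate}
\item For every $\gamma<2-d/2$ we have
$\|H_\eps^{-1}-H^{-1}\|_{L^2\to\HH^\gamma}\to0$ as $\eps\to0$. Two choices of $m$
give almost surely the same $A$.
\item There are real functions $\phi_\eps\to\phi$ and $V_\eps\to V$, converging
in a H\"older norm, with $\phi_\eps>0$ and $\frac12\le\phi_\eps^2\le\frac32$,
such that $\DD(Q_\eps)=\phi_\eps\HH^1$ and
$\|Q_\eps(\phi_\eps v)\|\simeq\|v\|_{\HH^1}$. Moreover
\begin{equation}\label{domain}
\DD(A)=\{\phi v: v\in\HH^1,\ \dv(\phi^2\nabla v)\in L^2\},\qquad
A(\phi v)=\phi^{-1}\dv(\phi^2\nabla v)+V\phi v .
\end{equation}
\item We have $\|u\|_{L^q}\lesssim_q\|Q_\eps u\|$ for $q<\infty$ if $d=2$, and for
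$q\le6$ if $d=3$. For $0\ne u\in\DD(H_\eps)$,
\begin{equation}\label{bg}
\|u\|_{L^\infty}^2\lesssim
\begin{cases}
\|Q_\eps u\|^2\log\big(1+\|H_\eps u\|/\|Q_\eps u\|\big),&d=2,\\
\|Q_\eps u\|\,\|H_\eps u\|,&d=3.
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

It costs nothing to allow more general ways of removing the cutoff.

\begin{definition}\label{def:path}
A \emph{regularization} is a uniformly bounded family $(\mu_s)_{s\ge0}$ of real
even functions on $\Lambda$ with the following properties. On bounded intervals
of $s$ it is Lipschitz in $s$ and supported in a fixed finite set. It satisfies
$\mu_0=0$ and $\mu_s\to1$ pointwise as $s\to\infty$. Finally, with a dot
denoting $\partial_s$,
\[
\ell_\kappa(s):=\sup_k\jb{k}^{-\kappa}|\dot\mu_s(k)|
\quad\text{belongs to }L^1(0,\infty)\text{ for every }\kappa>0 .
\]
\end{definition}

The main example is $\mu_s(k)=m(k/s)$ for $s\ge1$, joined linearly to $\mu_0=0$.
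Here $|\dot\mu_s(k)|\lesssim|k|s^{-2}\mathbf 1_{|k|\lesssim s}$, so
$\ell_\kappa(s)\lesssim s^{-1-\kappa}$ for $\kappa\le1\le s$. From now on we fix
a regularization and put $\eta_s=\mu_s\xi$. All the probability in the paper
goes into the next statement, which we prove in
Sections~\ref{sec:lin}--\ref{sec:const}.

\begin{proposition}\label{prop:phi}
Let $0<\alpha<2-d/2$ and $0<\delta_*\le\frac12$. Almost surely there are
continuous maps $\phi,V:[0,\infty]\to\CC^\alpha$ with $\phi(s)>0$,
$\|\phi(s)^2-1\|_{L^\infty}\le\delta_*$ and
\begin{equation}\label{phi}
(\Delta+\eta_s-c(\mu_s))\phi(s)=V(s)\phi(s)\qquad\text{for all }s<\infty .
\end{equation}
\end{proposition}

\subsection{The perturbation series and its linearization}\label{sec:lin}

Let $M\ge1$ and $G=(M^2-\Delta)^{-1}$. Define trigonometric polynomials,
depending on $s$ and $M$, by
\[
U_1=G\eta_s,\qquad U_n=G\sum_{i+j=n}\nabla U_i\cdot\nabla U_j\quad(n\ge2).
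\]
The formal series $U=\sum_{n\ge1}\tau^nU_n$ solves
$(M^2-\Delta)U=\tau\eta_s+|\nabla U|^2$. We put
\[
W=U-\int U,\qquad a=e^{2W},\qquad
\lambda=M^2\int U=\tau\int\eta_s+\int|\nabla U|^2 .
\]
As an identity of formal series,
\begin{equation}\label{hopf}
(\Delta+\tau\eta_s)e^W=(M^2W+\lambda)e^W .
\end{equation}
For bounded $s$, each $U_n$ is a polynomial in finitely many Gaussian variables.
We write $D$ for the derivative with respect to $\xi$. Thus $DU_n$ is a linear
map defined on real $L^2$.

Fix $\alpha>0$ and $\theta\ge0$ with $\alpha+\theta<2-d/2$. Choose
$0<\kappa<\alpha<\beta$ such that
\[
\nu:=2-d/2-\beta-\kappa-\theta>0,
\]
and write $\ell=\ell_\kappa$. For a series $F=\sum\tau^nF_n$ with coefficients
in a normed space $B$ let
\[
\tn{F}_B=\sum_nM^{n\theta}\|F_n\|_B,\qquad\tn{F}=\tn{F}_{\CC^\alpha}.
\]
A bound for a product or composition of coefficients gives the same bound for
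series. In this subsection and the next, implicit constants are deterministic
and independent of $M$ and $s$.

\begin{lemma}\label{lem:lin}
There is $\delta_0>0$, independent of $M$, such that for almost every $s$ the
bound $\tn{W(s)}\le\delta_0$ implies
\[
\tn{D\dot U(s)}_{L^2\to\CC^\beta}\lesssim
M^{-\nu}\big(\tn{\dot W(s)}+\ell(s)\big).
\]
The same holds, with the same constants, if all series are taken modulo
$\tau^{N+1}$.
\end{lemma}

\begin{proof}
Let $p=d/(1-\beta)$, and let $\XX$ be the Sobolev space $W^{1,p}$ with the norm
$M\|w\|_{L^p}+\|\nabla w\|_{L^p}$. By Morrey's inequality $\XX\subset\CC^\beta$.
For a bounded function $b$ put $T_bw=G(\dv(b\nabla w)-M^2bw)$. The operators
$M^2G$, $M\nabla G$ and $\nabla^2G$ are bounded on $L^p$ uniformly in $M$ by
(A1), so
\begin{equation}\label{Tb}
\|T_b\|_{\XX\to\XX}\le C_p\|b\|_{L^\infty}.
\end{equation}
We also have $\HH^\sigma\subset L^p$ for $\sigma=d/2-1+\beta$, and
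$\jb{k}^{\sigma+\kappa}(M^2+|k|^2)^{-1/2}\le M^{\sigma+\kappa-1}=M^{-\nu-\theta}$.
Together with (A2) this gives
\begin{equation}\label{Gb}
\|G(bh)\|_\XX\lesssim M^{-\nu-\theta}\|bh\|_{\HH^{-\kappa}}
\lesssim M^{-\nu-\theta}\|b\|_{\CC^\alpha}\|h\|_{\HH^{-\kappa}}.
\end{equation}

The series $w=DU\,h$ solves $(M^2-\Delta)w=\tau\mu_sh+2\nabla W\cdot\nabla w$.
Multiplying by $a$, we get
\[
M^2aw-\dv(a\nabla w)=\tau a\mu_sh,\qquad\text{that is,}\qquad
(1-T_{a-1})w=\tau G(a\mu_sh).
\]
Choose $\delta_0$ with $C_p(e^{2\delta_0}-1)\le\frac12$. By \eqref{Tb}, the
Neumann series $J=(1-T_{a-1})^{-1}$ satisfies $\tn{J}_{\XX\to\XX}\le2$.
Differentiating $DU=\tau JGa\mu_s$ in $s$ yields
\[
D\dot U=\tau J\big(T_{\dot a}JGa\mu_s+G\dot a\mu_s+Ga\dot\mu_s\big),\qquad
\dot a=2a\dot W .
\]
Here $\tn{a}\lesssim1$ and $\tn{\dot a}\lesssim\tn{\dot W}$. As maps
$L^2\to\HH^{-\kappa}$, the multiplier $\mu_s$ is uniformly bounded and
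$\dot\mu_s$ has norm $\ell(s)$. The factor $\tau$ contributes $M^\theta$. The
claim now follows from \eqref{Tb} and \eqref{Gb}.
\end{proof}

\subsection{The length estimate}\label{sec:length}

\begin{proposition}\label{prop:length}
Let $0<\delta\le\delta_0$ and
$\Omega_M=\{\int_0^\infty\tn{\dot W(s)}\dd s\le\delta\}$. Then
$\PP(\Omega_M^c)\lesssim_\delta M^{-\nu}$.
\end{proposition}

\begin{proof}
By monotone convergence we may work modulo $\tau^{N+1}$, provided that the
constants do not depend on $N$. Set
\[
\rho(s)=\int_0^s\tn{\dot W(r)}\dd r,\qquad\chi(s)=(\delta-\rho(s))_+ ,
\]
and for fixed $s$ consider $F=\chi(s)\dot W(s)$. This is a function of finitely
many Gaussian variables with values in a finite dimensional space. It is locally
Lipschitz, with derivative of polynomial growth.

Translating the noise preserves its law, leaves $\chi(s)$ unchanged and
translates $\dot W(s)$. Hence the coefficients of $\E F$ are constant functions
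of $x$. They have integral zero, so $\E F=0$. Let $\xi'$ be an independent copy
of $\xi$, and let $\E'$ be the expectation over $\xi'$. The Poincar\'e
inequality (A3) gives
\begin{equation}\label{poinc}
\E[\chi(s)\dot\rho(s)]=\E\tn{F}\le\frac\pi2\,
\E\Big[\chi(s)\,\E'\tn{D\dot W(s)\xi'}+\dot\rho(s)\,\E'|D\chi(s)\xi'|\Big].
\end{equation}
The bracket vanishes on the open set $\{\rho(s)>\delta\}$. Suppose that
$\rho(s)\le\delta$. Since $W(0)=0$, we have $\tn{W(r)}\le\delta$ for all
$r\le s$. Applying (A4) to each coefficient and then Lemma~\ref{lem:lin}, we find
for $r\le s$
\[
\E'\tn{D\dot W(r)\xi'}\lesssim\tn{D\dot U(r)}_{L^2\to\CC^\beta}
\lesssim M^{-\nu}(\dot\rho(r)+\ell(r)).
\]
Consequently
\[
\E'|D\chi(s)\xi'|\le\int_0^s\E'\tn{D\dot W(r)\xi'}\dd r
\lesssim M^{-\nu}(\delta+\|\ell\|_{L^1})\lesssim M^{-\nu},
\]
and \eqref{poinc} becomes
\[
\E[\chi(s)\dot\rho(s)]\lesssim
M^{-\nu}\,\E\big[\mathbf 1_{\rho(s)\le\delta}\,\dot\rho(s)+\ell(s)\big].
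\]
Now integrate over $s\in(0,\infty)$. On the right,
$\int\mathbf 1_{\rho\le\delta}\,\dot\rho\dd s\le\delta$ for every realization. On
the left, $\int\chi\dot\rho\dd s=\delta^2/2$ whenever $\rho(\infty)>\delta$.
Therefore $\delta^2\,\PP(\rho(\infty)>\delta)\lesssim M^{-\nu}$.
\end{proof}

By the Borel--Cantelli lemma, almost surely $\Omega_M$ holds for all large
$M\in2^{\mathbb N}$. On $\Omega_M$ we have $\sup_s\tn{W(s)}\le\delta$, and $W(s)$
converges in the norm $\tn{\cdot}$ as $s\to\infty$.

\subsection{The renormalization constant}\label{sec:const}

It remains to control the scalar series $\lambda=\sum\tau^n\lambda_n$. Call a
function of $s\in[0,\infty)$ \emph{convergent} if it is continuous and has a
finite limit at infinity.

\begin{lemma}\label{lem:const}
Almost surely, for all large $M\in2^{\mathbb N}$, the series $\sum_n\lambda_n(s)$
converges absolutely for each $s$, and $\sum_n\lambda_n(s)-c(\mu_s)$ is
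convergent.
\end{lemma}

\begin{proof}
Since $2/(2d-1)<2-d/2$ for $d=2,3$, we can use Proposition~\ref{prop:length} with
some $\theta>2/(2d-1)$, a small $\alpha$, and $\delta\le1/8$.

\emph{Orders $n\ge2d-1$.} Let $W',\lambda'$ be the series with mass $2M$. Test
\eqref{hopf} against $e^{W'}$ and use the symmetry of $\Delta+\tau\eta_s$ to get
\[
\lambda-\lambda'=M^2\,\frac{\int(4W'-W)e^{W+W'}}{\int e^{W+W'}} .
\]
On $\Omega_M\cap\Omega_{2M}$ we have $\tn{W+W'}\le\frac14$, so the denominator
is within $\frac12$ of $1$ in the Banach algebra of scalar series. Hence
$\lambda_n-\lambda_n'$ is convergent and bounded by $CM^{2-n\theta}$, with $C$
absolute. For fixed $s$ and $n\ge2$, the recursion shows that $\lambda_n\to0$ as
$M\to\infty$. Thus $\lambda_n$ is the telescoping sum of these differences over
the masses $2^jM$, $j\ge0$. Because $(2d-1)\theta>2$,
\[
\sum_{n\ge2d-1}\ \sum_{j\ge0}(2^jM)^{2-n\theta}<\infty\qquad(M\ge2).
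\]
So $\sum_{n\ge2d-1}\lambda_n$ converges absolutely and uniformly in $s$, and it
is convergent.

\emph{Fluctuations of the orders $n\le2d-2$.} Let $Z(s)=\|D\dot\lambda_n(s)\|$.
By Lemma~\ref{lem:lin}, $\int_0^\infty Z\dd s$ is bounded on $\Omega_M$ by a
deterministic constant. By Cauchy--Schwarz and (A5),
\[
\E[Z\mathbf 1_{\Omega_M^c}]\le3^n\,\PP(\Omega_M^c)^{1/2}\,\E Z\le\tfrac12\E Z
\]
for large $M$. Hence $\E Z\le2\E[Z\mathbf 1_{\Omega_M}]$ is integrable in $s$.
By (A3), $\E\int_0^\infty|\dot\lambda_n-\E\dot\lambda_n|\dd s<\infty$, so
$\lambda_n-\E\lambda_n$ is almost surely convergent.

\emph{Expectations.} Those of odd order vanish. From here on constants may depend
on $M$. Let $g(k)=(M^2+|k|^2)^{-1}$ and $S(k)=\mu_s(k)^2g(k)^2$. Then
$\E\lambda_2=\sum|k|^2S(k)$. This differs from the first sum in $c(\mu_s)$ by a
series with terms $O(\jb{k}^{-4})$, which is convergent by dominated convergence.
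This settles $d=2$.

For $d=3$ we have
$\lambda_4=\int|\nabla U_2|^2+4\int(-\Delta GU_1)\,\nabla U_1\cdot\nabla U_2$.
With $q=k+l$, Wick's formula gives
\[
\E\lambda_4=2\sum_{k,l}S(k)S(l)(k\cdot l)^2|q|^2g(q)^2-8\Sigma,\qquad
\Sigma=\sum_{k,l}S(k)S(l)(k\cdot l)\,(l\cdot q)g(q)\,|k|^2g(k).
\]
Terms of size $\jb{k}^{-e_1}\jb{l}^{-e_2}\jb{q}^{-e_3}$ with $e_1+e_2+e_3=8$ and
$e_i\le4$ are summable. Indeed, they are bounded by
$(\jb{k}\jb{l})^{-4}+(\jb{k}\jb{q})^{-4}+(\jb{l}\jb{q})^{-4}$. The first part of
$\E\lambda_4$ differs from the second sum in $c(\mu_s)$ by terms of this kind,
with exponents $(4,2,2)$ up to permutation.

In $\Sigma$, split $|k|^2g(k)=1-M^2g(k)$. In the first piece, symmetrizing in
$k,l$ replaces $(l\cdot q)g(q)$ by $\frac12-\frac12M^2g(q)$. In the second, write
$(l\cdot q)g(q)=1-(M^2+k\cdot q)g(q)$. The constants $\frac12$ and $1$ drop out,
because $\sum_lS(l)\,k\cdot l=0$. We are left with
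\[
\Sigma=M^2\sum_{k,l}S(k)S(l)(k\cdot l)\,g(q)
\Big(-\tfrac12+g(k)(M^2+k\cdot q)\Big),
\]
where the exponents are $(3,3,2)$ and $(4,3,1)$. By dominated convergence,
$\E\lambda_2+\E\lambda_4-c(\mu_s)$ is convergent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
Use Proposition~\ref{prop:length} with the given $\alpha$, with $\theta=0$, and
with $e^{2\delta}-1\le\delta_*$. Take a dyadic $M$ for which both $\Omega_M$ and
the conclusion of Lemma~\ref{lem:const} hold. The series $W$ and $\lambda$ then
converge absolutely at $\tau=1$, so \eqref{hopf} holds there in the sense of
distributions. At $\tau=1$ set $\phi=e^W$ and $V=M^2W+\lambda-c(\mu_s)$.
\end{proof}

\subsection{Self-adjointness and norm resolvent convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1 and 2]
Apply Proposition~\ref{prop:phi} to the main example, with
$\delta_*=\min(1,1/C_{2d})/2$, where $C_{2d}$ is the constant in \eqref{Tb} for
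$p=2d$. Let $\phi_\eps,V_\eps$ be the values at $s=1/\eps$, and let
$K=1+\sup_\eps\|V_\eps\|_{L^\infty}$. The operators
\[
B_\eps v=-\dv(\phi_\eps^2\nabla v)+(K-V_\eps)\phi_\eps^2v,\qquad
B_\eps:\HH^1\to\HH^{-1},
\]
are symmetric, uniformly bounded and uniformly coercive, and $B_\eps\to B_0$ in
norm. The form $\phi_\eps v\mapsto\langle B_\eps v,v\rangle$ on $\phi_\eps\HH^1$
is densely defined, closed, and at least $\|\phi_\eps v\|^2$. It defines the
self-adjoint operator $P_\eps=\phi_\eps^{-1}B_\eps\phi_\eps^{-1}\ge1$, whose
domain consists of the $\phi_\eps v$ with $v\in\HH^1$ and $B_\eps v\in L^2$.

For $\eps>0$, equation \eqref{phi} and Schauder's estimate show that $\phi_\eps$
is $C^2$. Leibniz' rule and \eqref{phi} then give
$\phi_\eps(K-A_\eps)(\phi_\eps v)=B_\eps v$ for $v\in\HH^2$. So $P_\eps$ extends
the self-adjoint operator $K-A_\eps$, and the two are equal. Defining $A=K-P_0$,
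we obtain part 2 and
\[
-H_\eps^{-1}=\phi_\eps B_\eps^{-1}\phi_\eps,\qquad\eps\in[0,1].
\]
Now $B_\eps^{-1}\to B_0^{-1}$ in norm from $\HH^{-1}$ to $\HH^1$, and
$\phi_\eps\to\phi$ in $\CC^\alpha$. By (A2), $H_\eps^{-1}\to H^{-1}$ in norm from
$L^2$ to $\HH^\gamma$ for $\gamma<\alpha$.

Repeat this along a sequence $\alpha\uparrow2-d/2$. The limit $A$ does not
change, because norm resolvent limits are unique. A different shift $K'$ is
harmless, since
\[
(K-A_\eps)^{-1}=(K'-A_\eps)^{-1}\big(1+(K'-K)(K-A_\eps)^{-1}\big).
\]

Finally, let $m,m'$ be two mollifiers. Choose $\eps_j\to0$ so fast that
$m(\eps_j\cdot)$ and $m'(\eps_j\cdot)$ are within $2^{-j}$ of $1$ in the norm
$\sup_k\jb{k}^{-1/j}|\cdot|$. The polygonal path through
$0,m(\eps_1\cdot),m'(\eps_1\cdot),m(\eps_2\cdot),\dots$ is a regularization. The
argument above gives almost sure norm resolvent convergence along it, so the two
limits agree.
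\end{proof}

\begin{remark}
We read the smoothness of $m$ required in \cite{GUZ} as including the origin. If
$m$ is merely bounded and continuous at $0$, with the same symmetry and support,
the last paragraph extracts from every sequence $\eps_j\to0$ a subsequence along
which $A_{\eps_j}\to A$ almost surely. So convergence still holds in probability.
\end{remark}

\subsection{Functional inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
The $L^q$ bounds are Sobolev's inequality for $v=u/\phi_\eps$. Let
$u\in\DD(H_\eps)$ and $a=\phi_\eps^2$. Then $av-\dv(a\nabla v)=h$ with
$\|h\|\lesssim\|H_\eps u\|$. Use \eqref{Tb} with $M=1$ and $p=2d$, and note that
$Gh\in\HH^2\subset W^{1,2d}$. By the choice of $\delta_*$, the series
$(1-T_{a-1})^{-1}Gh$ converges in $W^{1,2d}\subset\CC^{1/2}$. Its sum solves the
same equation as $v$, so it equals $v$ by uniqueness in $\HH^1$. Thus
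$\|v\|_{\CC^{1/2}}\lesssim\|H_\eps u\|$.

For $0<r\le1$ split $v=e^{r^2\Delta}v+(v-e^{r^2\Delta}v)$. Applying
Cauchy--Schwarz to the Fourier series of the first term, we get
\[
\|u\|_{L^\infty}\lesssim
\Big(\sum_k\jb{k}^{-2}e^{-2r^2|k|^2}\Big)^{1/2}\|Q_\eps u\|+r^{1/2}\|H_\eps u\| .
\]
The sum is $O(\log(1+1/r))$ if $d=2$ and $O(1/r)$ if $d=3$. Take
$r=(\|Q_\eps u\|/\|H_\eps u\|)^2$ in the first case and
$r=\|Q_\eps u\|/\|H_\eps u\|$ in the second.
\end{proof}

\begin{lemma}\label{lem:L6}
If $y_\eps\to y$ in $L^2$, then $Q_\eps^{-1}y_\eps\to Q^{-1}y$ in $L^6$.
\end{lemma}

\begin{proof}
Taking square roots in part 1 shows that $Q_\eps^{-1}\to Q^{-1}$ in operator norm
on $L^2$. So $v_\eps=\phi_\eps^{-1}Q_\eps^{-1}y_\eps$ tends to $v_0$ in $L^2$
and, being bounded in $\HH^1$, weakly in $\HH^1$. Moreover
$\langle B_0v_\eps,v_\eps\rangle=\|y_\eps\|^2+o(1)\to\langle B_0v_0,v_0\rangle$.
Hence $v_\eps\to v_0$ strongly in $\HH^1\subset L^6$.
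\end{proof}

\section{Semilinear evolution equations}\label{sec:pde}

We now fix a realization for which Theorem~\ref{thm:main} holds. We consider
\eqref{nls} and \eqref{nlw} with $H_\eps$ in place of $H$, for $\eps\in[0,1]$.
Recall that $P_\eps=-H_\eps=Q_\eps^2$ commutes with complex conjugation.

\subsection{Abstract Cauchy theory}

Existence will come from (A7). For convergence we use one observation. Let
$L_\eps$ be $P_\eps$ or $Q_\eps$. Since $L_\eps^{-1}\to L^{-1}$, (A8) shows that
$e^{itL_\eps}\to e^{itL}$ strongly and locally uniformly in $t$. Suppose that
\begin{equation}\label{duh}
y_\eps(t)=e^{itL_\eps}y_\eps(0)+\int_0^te^{i(t-r)L_\eps}F_\eps(r)\dd r,\qquad
F_\eps\in C([0,T];L^2),
\end{equation}
and that $y_\eps(0)\to y(0)$ in $L^2$. Then, uniformly on $[0,T]$,
\begin{equation}\label{stab}
\|y_\eps(t)-y(t)\|\le o(1)+\int_0^t\|F_\eps(r)-F(r)\|\dd r .
\end{equation}
By Gronwall's lemma, $y_\eps\to y$ in $C([0,T];L^2)$ as soon as
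\begin{equation}\label{crit}
\|F_\eps-F\|\le C\|y_\eps-y\|+\omega_\eps,\qquad
\omega_\eps\to0\text{ in }L^1(0,T).
\end{equation}
Note also that if $y_\eps(0)\in\DD(L_\eps)$ and $F_\eps\in C^1([0,T];L^2)$, then
$\partial_ty_\eps$ satisfies \eqref{duh} with forcing $\partial_tF_\eps$.

\subsection{Nonlinear Schr\"odinger equations}

With $f(u)=|u|^2u$, the equation reads $\partial_tu=iP_\eps u+if(u)$. Its energy
is $E_\eps(u)=\frac12\|Q_\eps u\|^2+\frac14\int|u|^4$. We will use the truncation
$f_R(u)=\min(|u|,R)^2u$, which has Lipschitz constant $3R^2$.

\subsubsection{Data in the operator domain}

\begin{theorem}\label{thm:dom}
Let $u_0\in\DD(H)$ and $u_0^\eps=H_\eps^{-1}Hu_0$. If $d=2$, let $T>0$ be
arbitrary. If $d=3$, let $T$ be small enough, depending on $\|Hu_0\|$ and the
noise. For each $\eps\in[0,1]$ there is a unique solution
$u_\eps\in C([0,T];\DD(H_\eps))\cap C^1([0,T];L^2)$ with datum $u_0^\eps$. It
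conserves mass and energy. As $\eps\to0$,
\[
(u_\eps,\partial_tu_\eps,H_\eps u_\eps)\to(u,\partial_tu,Hu)
\quad\text{in }C([0,T];L^2).
\]
\end{theorem}

\begin{proof}
Uniqueness follows from $\DD(H_\eps)\subset L^\infty$ and Gronwall's lemma. Since
$\|H_\eps u_0^\eps\|=\|Hu_0\|$, the initial energies are bounded uniformly in
$\eps$. Below, $C$ depends only on this bound and on the noise.

By (A7), the equation with $f_R$ in place of $f$ has a global strong solution
$u_\eps$. Differentiation shows that it conserves the mass and the energy in
which $|u|^4/4$ is replaced by $\int_0^{|u|}f_R(r)\dd r\in[0,|u|^4/4]$. Hence
$\|Q_\eps u_\eps\|+\|f_R(u_\eps)\|\le C$. Gronwall's lemma for
$u_\eps(t+h)-u_\eps(t)$ gives
$\|\partial_tu_\eps(t)\|\le e^{3R^2t}\|\partial_tu_\eps(0)\|$, and so
\[
\|H_\eps u_\eps(t)\|\le Ce^{3R^2t}(1+\|H_\eps u_0^\eps\|).
\]
If $d=3$, \eqref{bg} now gives $\|u_\eps(t)\|_{L^\infty}\le R$ for $R$ large and
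$t\le R^{-2}$. On this interval the truncation has no effect. If $d=2$,
\eqref{bg} gives
\[
\|u_\eps(t)\|_{L^\infty}^2\le C\big(R^2t+\log(2+\|H_\eps u_0^\eps\|)\big).
\]
This is at most $R^2$ for $t\le1/(2C)$ if we take
$R^2=2C\log(2+\|H_\eps u_0^\eps\|)$. The time step depends only on the conserved
energy, so finitely many steps reach $T$. In both dimensions $u_\eps$ is bounded
on $[0,T]\times\T^d$, uniformly in $\eps$.

By Lemma~\ref{lem:L6}, applied twice, $u_0^\eps\to u_0$ in $L^6$. Criterion
\eqref{crit} therefore gives $u_\eps\to u$. Next, $z_\eps=\partial_tu_\eps$
satisfies \eqref{duh} with forcing $if'(u_\eps)z_\eps$, where $f'$ is the real
differential, and $z_\eps(0)=iPu_0+if(u_0^\eps)\to z(0)$. Here \eqref{crit} holds
with $\omega_\eps=\|(f'(u_\eps)-f'(u))z\|$, by dominated convergence. So
$z_\eps\to z$, and the equation gives $H_\eps u_\eps\to Hu$.
\end{proof}

\subsubsection{Data in the form domain}

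\begin{theorem}\label{thm:energy}
Let $d=2$, $T>0$ and $\eps\in[0,1]$. For each $u_0^\eps\in\DD(Q_\eps)$ there is a
unique mild solution $u_\eps\in C([0,T];\DD(Q_\eps))$. It belongs to
$C^{1/2}([0,T];L^2)$ and conserves mass and energy. If $Q_\eps u_0^\eps\to Qu_0$
in $L^2$, then $u_\eps(t)\to u(t)$ and $Q_\eps u_\eps(t)\to Qu(t)$ in $L^2$ for
every $t\in[0,T]$.
\end{theorem}

The hypothesis on the data holds for $u_0^\eps=Q_\eps^{-1}Qu_0$. It also holds
for the diagonal sequences used in \cite{GUZ}, namely
$H_\eps^{-1}H(1+\delta Q)^{-1}u_0$ with $\delta\to0$ slowly enough.

\begin{proof}
Let $u,u'$ be functions with $\|Q_\eps u\|$ and $\|Q_{\eps'}u'\|$ below a given
bound. Trudinger's inequality (A6), applied to $u/\phi_\eps$, gives
$\|f(u)-f_R(u)\|\le\||u|^3\mathbf 1_{|u|>R}\|\le Ce^{-cR^2}$, and likewise for
$u'$. Here $c,C>0$ depend only on the bound and the noise. Thus
\[
\|f(u)-f(u')\|\le3R^2\|u-u'\|+2Ce^{-cR^2}\qquad\text{for all }R>0 .
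\]
Suppose now that $u(t),u'(t)$ obey the bound for all $t$, and that
\[
\|u(t)-u'(t)\|\le\omega+\int_0^t\|f(u)-f(u')\|\dd r .
\]
Gronwall's lemma gives
\begin{equation}\label{yud}
\|u(t)-u'(t)\|\le e^{3R^2t}\big(\omega+2Cte^{-cR^2}\big).
\end{equation}
Let $\omega\to0$ and then $R\to\infty$. We find that $u-u'\to0$ in $L^2$,
uniformly on $[0,c/6]$, and by iteration uniformly on $[0,T]$. We use this three
times.

First, with $\omega=0$, it gives uniqueness among mild solutions that are bounded
in $\DD(Q_\eps)$.

Second, approximate $u_0^\eps$ in $\DD(Q_\eps)$ by elements of $\DD(H_\eps)$. The
solutions given by Theorem~\ref{thm:dom} are bounded in $\DD(Q_\eps)\subset L^8$
and Cauchy in $C([0,T];L^2)$, hence Cauchy in $C([0,T];L^6)$. The limit $u_\eps$
is a mild solution with constant mass. It is weakly continuous in $\DD(Q_\eps)$
and satisfies $E_\eps(u_\eps(t))\le E_\eps(u_0^\eps)$. Uniqueness, applied to the
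reversed solution $\overline{u_\eps(t-\cdot)}$, gives the opposite inequality. So
$\|Q_\eps u_\eps(t)\|$ is continuous, and $u_\eps\in C([0,T];\DD(Q_\eps))$. As
$Q_\eps^{-1}\partial_tu_\eps$ is bounded in $L^2$, the inequality
$\|w\|^2\le\|Q_\eps w\|\|Q_\eps^{-1}w\|$ gives the H\"older continuity in time.

Third, if $Q_\eps u_0^\eps\to Qu_0$, then $u_0^\eps\to u_0$ in $L^6$ by
Lemma~\ref{lem:L6}, so the energies converge. By \eqref{stab} and \eqref{yud},
$u_\eps(t)\to u(t)$ in $L^2$, and hence in $L^4$. Conservation of energy then
gives $\|Q_\eps u_\eps(t)\|\to\|Qu(t)\|$. Since $Q_\eps^{-1}\to Q^{-1}$ in norm,
the only possible weak limit of $Q_\eps u_\eps(t)$ is $Qu(t)$. So the convergence
is strong.
\end{proof}

\subsection{Cubic wave equations in two and three dimensions}

\begin{theorem}\label{thm:wave}
Let $d\in\{2,3\}$, $T>0$ and $\eps\in[0,1]$, and let the data be real. All
function spaces in time refer to $[0,T]$.
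\begin{enumerate}
\item For $(u_0,u_1)\in\DD(Q)\times L^2$, the equation with data
$(Q_\eps^{-1}Qu_0,u_1)$ has a unique solution
$u_\eps\in C(\DD(Q_\eps))\cap C^1(L^2)\cap C^2(\DD(Q_\eps)^*)$. It conserves
$E_\eps(u_\eps)+\frac12\|\partial_tu_\eps\|^2$. As $\eps\to0$,
\[
(u_\eps,Q_\eps u_\eps,\partial_tu_\eps)\to(u,Qu,\partial_tu)
\quad\text{in }C(L^2).
\]
\item For $(u_0,u_1)\in\DD(H)\times\DD(Q)$, the solution with data
$(H_\eps^{-1}Hu_0,Q_\eps^{-1}Qu_1)$ belongs to
$C(\DD(H_\eps))\cap C^1(\DD(Q_\eps))\cap C^2(L^2)$. The convergence in part 1
holds, and in addition
\[
(H_\eps u_\eps,Q_\eps\partial_tu_\eps,\partial_t^2u_\eps)\to
(Hu,Q\partial_tu,\partial_t^2u)\quad\text{in }C(L^2).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In the unknown $y_\eps=Q_\eps u_\eps-i\partial_tu_\eps$ the equation becomes
\[
\partial_ty_\eps=iQ_\eps y_\eps+N_\eps(y_\eps),\qquad
N_\eps(y)=i(Q_\eps^{-1}\re y)^3 .
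\]
The maps $Q_\eps^{-1}:L^2\to L^6$ are uniformly bounded. So the $N_\eps$ are
smooth maps of $L^2$, viewed as a real space, and they are uniformly Lipschitz on
bounded sets. Thus (A7) gives a unique maximal solution. The function
$e^{-itQ_\eps}y_\eps$ is $C^1$ in $L^2$, and $u_\eps\in C^1(L^2)\cap C(L^6)$.
Therefore
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\|y_\eps\|^2=\int u_\eps^3\,\im y_\eps
=-\int u_\eps^3\,\partial_tu_\eps
=-\frac{\mathrm d}{\mathrm dt}\,\frac14\int u_\eps^4 .
\]
This is conservation of energy, and it makes the solution global.

In part 1 we have $y_\eps(0)=y(0)$, and in part 2 we have
$y_\eps(0)=Q_\eps^{-1}Qy(0)\to y(0)$. In both cases $y_\eps$ is bounded uniformly
in $\eps$. By Lemma~\ref{lem:L6}, \eqref{crit} holds with
$\omega_\eps=\|N_\eps(y)-N(y)\|$. So $y_\eps\to y$ in $C(L^2)$. The same lemma
and the continuity of $y$ give $u_\eps\to u$ in $C(L^6)$.

In part 2 we also have $y_\eps(0)\in\DD(Q_\eps)$, so the regularity follows from
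(A7). The derivative
$z_\eps=\partial_ty_\eps=Q_\eps\partial_tu_\eps-i\partial_t^2u_\eps$ satisfies
\eqref{duh} with forcing $3iu_\eps^2\,Q_\eps^{-1}\re z_\eps$, and
$z_\eps(0)=iQy(0)+N_\eps(y_\eps(0))\to z(0)$. By Lemma~\ref{lem:L6},
\eqref{crit} holds with
$\omega_\eps=3\|u_\eps^2\,Q_\eps^{-1}\re z-u^2Q^{-1}\re z\|$. So $z_\eps\to z$,
and finally $H_\eps u_\eps=\partial_t^2u_\eps+u_\eps^3\to Hu$.
\end{proof}

\appendix
\section{Classical results}

Besides the Sobolev, Morrey and Schauder estimates and the representation theorem
for closed forms, we have used the following facts.

\begin{enumerate}
\item[(A1)] \emph{Mikhlin's theorem, transferred to the torus} \cite{Gra}. A
smooth symbol $\psi$ on $\mathbb R^d$ with $|\nabla^j\psi(k)|\le C|k|^{-j}$ for
$0\le j\le d$ defines a bounded multiplier on $L^p(\T^d)$ for $1<p<\infty$. Its
norm is bounded in terms of $C$, $p$ and $d$.

\item[(A2)] If $|\gamma|<\alpha<1$, then
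$\|bh\|_{\HH^\gamma}\lesssim\|b\|_{\CC^\alpha}\|h\|_{\HH^\gamma}$. For $\gamma>0$
this is read off from the seminorm
$\iint|h(x)-h(y)|^2|x-y|^{-d-2\gamma}\dd x\dd y$. The case $\gamma<0$ follows by
duality.

\item[(A3)] \emph{The Gaussian Poincar\'e inequality of Maurey and Pisier}
\cite{Pis}. Let $\xi,\xi'$ be independent standard Gaussian vectors in a
Euclidean space. Let $F$ be a locally Lipschitz map into a finite dimensional
normed space $B$, with derivative of polynomial growth. Then
\[
\E\|F(\xi)-\E F\|_B\le\tfrac\pi2\,\E\|DF(\xi)\xi'\|_B .
\]
Indeed, for $\xi_t=\xi\cos t+\xi'\sin t$ the pair $(\xi_t,\partial_t\xi_t)$ has
the law of $(\xi,\xi')$. Now write
$F(\xi')-F(\xi)=\int_0^{\pi/2}DF(\xi_t)\partial_t\xi_t\dd t$ and use Jensen's
inequality.

\item[(A4)] If $L$ is a linear map from a Euclidean space to $\CC^\beta$, $\xi'$
is a standard Gaussian vector and $0<\alpha<\beta<1$, then
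$\E\|L\xi'\|_{\CC^\alpha}\lesssim_{\alpha,\beta,d}\|L\|$. This is Kolmogorov's
continuity criterion. The Gaussian field $L\xi'$ has variance at most $\|L\|^2$,
and its increments have variance at most $\|L\|^2|x-y|^{2\beta}$.

\item[(A5)] If $F$ is a polynomial of degree at most $n$ in a Gaussian vector,
with values in a Euclidean space, then $(\E|F|^2)^{1/2}\le3^n\,\E|F|$. This
follows from hypercontractivity \cite{Jan}, which gives
$(\E|F|^4)^{1/4}\le3^{n/2}(\E|F|^2)^{1/2}$, and H\"older's inequality.

\item[(A6)] \emph{Trudinger's inequality} \cite{Tru}. There are $c,C>0$ such that
$\int_{\T^2}e^{c|v|^2}\le C$ whenever $\|v\|_{\HH^1}\le1$.

\item[(A7)] \emph{Segal's theorem} \cite[Section 4.3]{CH}. Let $L$ be
self-adjoint on $L^2$, and let $N:L^2\to L^2$ be Lipschitz on bounded sets. For
each $y(0)\in L^2$ the equation $\partial_ty=iLy+N(y)$ has a unique maximal
continuous mild solution. It is global unless its norm blows up in finite time,
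and in particular if $N$ is globally Lipschitz. If $y(0)\in\DD(L)$, then
$y\in C(\DD(L))\cap C^1(L^2)$ on the whole interval of existence.

\item[(A8)] \emph{The Trotter--Kato theorem} \cite{Kat}. If self-adjoint
operators $L_\eps$ converge to a self-adjoint $L$ in strong resolvent sense, then
$e^{itL_\eps}y\to e^{itL}y$ for every $y$, uniformly for bounded $t$.
\end{enumerate}

\end{document}
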